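\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pin}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{pb}{Problem}

\title{Elementary Proofs of the Helly-Type Theorems\\ for Line Transversals to Disjoint Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give short, self-contained proofs of the two theorems of Cheong,
  Goaoc, Holmsen and Petitjean on line transversals to balls
  in~$\R^d$. Their Hadwiger-type theorem, with constant $2d$, follows
  from Carath\'eodory's theorem and an inequality for two disjoint
  balls of any radii. Their Helly-type theorem for disjoint unit balls
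  then follows by a majority vote on the order of the balls. For
  $d\geq3$ this gives the constant $4d-2$ in place of $4d-1$. The
  proofs use neither algebraic topology nor the convexity of the cone
  of directions.
\end{abstract}

\section{Introduction}

A \emph{line transversal} to a family of sets is a line that meets all
of them. A Helly-type theorem for line transversals says that a family
has one as soon as its subfamilies of some bounded size do. In a
Hadwiger-type theorem the family is ordered, and the transversals to
the subfamilies are required to follow that order. This paper concerns
theorems of both kinds for disjoint balls.

\paragraph{History.}
The subject starts in the plane, with Hadwiger's theorem for ordered
families of disjoint convex sets~\cite{hadwiger} and Danzer's theorem
for disjoint unit discs~\cite{danzer}, whose constants are $3$
and~$5$. Danzer conjectured that his theorem has an analogue in every
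dimension. Holmsen, Katchalski and Lewis~\cite{hkl} confirmed this in
$\R^3$, and Cheong, Goaoc, Holmsen and Petitjean~\cite{cghp} did so in
$\R^d$, with the constant $4d-1$. The latter paper also proves a
Hadwiger-type theorem, with the constant $2d$, for
\emph{pairwise-inflatable} balls: any two of them, with radii
$r_1,r_2$, have centers more than $\sqrt{2(r_1^2+r_2^2)}$ apart. Such
balls are in particular disjoint. Borcea, Goaoc and
Petitjean~\cite{bgp} extended this theorem to all disjoint balls.
Colin de Verdi\`ere, Ginot and Goaoc~\cite{cgg} lowered $4d-1$ to
$4d-2$ for $d\geq6$, and Cheong, Goaoc and Holmsen~\cite{cgh} showed
that neither constant can be smaller than $2d-1$.

The proofs of these upper bounds in $\R^d$ have three ingredients. The
first is that the directions of the order-respecting transversals form
a convex set, which is proved by a long computation with a Hessian
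in~\cite{cghp} and by a computer-assisted study of the flexes of a
sextic curve in~\cite{bgp}. The second is Helly's topological theorem,
or a homological generalization of it~\cite{cgg}. The third, needed
for unordered families, is the description by Cheong, Goaoc and
Na~\cite{cgn} of the orders in which lines can meet disjoint unit
balls. Ha, Cheong, Goaoc and Yang~\cite{hcgy} simplified this third
ingredient by means of a ``distance lemma'', whose proof in turn
relies on the analysis in~\cite{hkl}.

\paragraph{Our results.}
We dispense with the first two ingredients, and prove what we need of
the third in about a page. As in~\cite{cghp}, a family has property
$T$ if it has a line transversal, and an ordered family has property
$ORT$ if it has an order-respecting one. Properties $T(k)$ and
$ORT(k)$ mean that the same holds for all subfamilies with at most $k$
members. We assume $d\geq2$, the case $d=1$ being trivial.

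\begin{theo}\label{thm:hadwiger}
  Let $\F$ be an ordered family of disjoint balls in $\R^d$. If $\F$
  has property $ORT(2d)$, then it has property~$T$. If it has property
  $ORT(2d+1)$, then it has property $ORT$.
\end{theo}

\begin{theo}\label{thm:helly}
  A family of disjoint unit balls in $\R^d$ with property
  $T(\max\{4d-2,7\})$ has property~$T$. In particular, $T(4d-1)$
  suffices in every dimension.
\end{theo}

These statements contain Theorems~1 and~2 of~\cite{cghp}.
Theorem~\ref{thm:hadwiger} is the version of~\cite{bgp}, and our
contribution is the proof. Theorem~\ref{thm:helly} also gives the
constant $10$ in $\R^3$, where the best bound we know of is~$11$.

\paragraph{Paper outline.}
Section~\ref{sec:pinning} shows that when an ordered family has been
shrunk as far as possible, some $2d-1$ of its balls have only one
order-respecting transversal. Shrinking goes back to Klee~\cite{klee}
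and Hadwiger~\cite{hadwiger}, and this statement is also the goal
in~\cite{cghp}. The new step is Lemma~\ref{lem:two}, which turns a
first-order optimality condition directly into global uniqueness.
Section~\ref{sec:orders} shows that two transversals to sufficiently
many unit balls disagree on the order of at most one pair.
Section~\ref{sec:main} proves the two theorems.

\section{Preliminaries}

\paragraph{Transversals.}
Balls are closed. Following~\cite{cghp}, we call an ordered family of
disjoint balls a \emph{sequence}, and a transversal \emph{to a
sequence} is always an oriented line meeting the balls in the given
order. If a line meets a ball, then the foot of the perpendicular from
the center lies in the ball. Hence a line with direction $v$ that
meets two disjoint balls $X,Y$, with centers $c_X,c_Y$, meets $X$
first if and only if $\ip{c_Y-c_X}{v}>0$.

The oriented lines meeting one ball form a compact set, and so do
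those meeting two disjoint balls in a given order. It is therefore
enough to prove our theorems for finite families, and all families
below are finite.

\paragraph{Shrinking.}
For $0\leq s\leq1$, let $s\F$ be obtained from $\F$ by keeping the
centers and multiplying the radii by~$s$. If a sequence $\F$ has a
transversal, then by compactness there is a least $s$ for which $s\F$
has one. We denote it by $\rho(\F)$.

\paragraph{Convexity.}
We use two textbook facts about a finite set $V\subset\R^N$. If the
origin is not in the convex hull of $V$, then some linear form is
positive on~$V$. If it is in the convex hull, then it is a convex
combination of at most $N+1$ points of $V$ (Carath\'eodory's theorem).

\section{Pinning a line with $2d-1$ balls}\label{sec:pinning}

The geometry behind Theorem~\ref{thm:hadwiger} is contained in the
following statement.

\begin{prop}\label{prop:pin}
  Let $\G$ be a sequence of at least two disjoint balls in $\R^d$ that
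  has a transversal, and let $\rho=\rho(\G)$. There is a subsequence
  $\Pin$ of at most $2d-1$ balls such that $\rho\Pin$ has exactly one
  transversal.
\end{prop}

Write $\R^d=\R\times\R^{d-1}$ and let $\ell$ be the first coordinate
axis, positively oriented. A ball of radius $r>0$ tangent to $\ell$
has center $(t,ru)$, where $u\in\R^{d-1}$ is a unit vector. To an
oriented line $\ell'$ with unit direction $(\alpha,\beta)$, passing
through a point $(\tau,\xi)$, we attach the affine map
\[
  m\colon\R\to\R^{d-1},\qquad m(t)=\alpha\xi+(t-\tau)\beta .
\]
It does not depend on the point chosen on $\ell'$. When $\alpha>0$,
the line $\ell'$ is the graph of $m/\alpha$, so the sign of
$\ip{u}{m(t)}$ tells whether $\ell'$ is displaced from the point of
tangency towards the ball or away from it. A line can be displaced
away from a ball and still meet it. The next lemma says that any other
ball more than makes up for this.

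\begin{lemma}\label{lem:two}
  Let $B_1,B_2$ be disjoint balls tangent to $\ell$, with radii
  $r_i>0$ and centers $(t_i,r_iu_i)$, where $t_1<t_2$. If an oriented
  line $\ell'\neq\ell$ meets $B_1$ and then $B_2$, then
  \[
    \ip{u_1}{m(t_1)}+\ip{u_2}{m(t_2)}>0 .
  \]
\end{lemma}

\begin{proof}
  Put $L=t_2-t_1$. Disjointness means
  $L^2+|r_1u_1-r_2u_2|^2>(r_1+r_2)^2$, that is,
  \begin{equation}\label{eq:disjoint}
    L>\sqrt{r_1r_2}\,|u_1+u_2| .
  \end{equation}
  Choose points $q_i=(t_i+s_i,x_i)\in\ell'\cap B_i$ and put
  $\delta_i=\sqrt{s_i^2+|x_i|^2}$. The condition $q_i\in B_i$ reads
  $\delta_i^2\leq2r_i\ip{u_i}{x_i}$, so
  \begin{equation}\label{eq:inside}
    h:=\ip{u_1}{x_1}+\ip{u_2}{x_2}
    \geq\frac{\delta_1^2}{2r_1}+\frac{\delta_2^2}{2r_2}
    \geq\frac{\delta_1\delta_2}{\sqrt{r_1r_2}} .
  \end{equation}
  As $\ell'\neq\ell$, the $\delta_i$ are not both zero, and thus $h>0$.

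  Since $\ell'$ meets $B_1$ first, we have
  $\mu(\alpha,\beta)=q_2-q_1=(L+s_2-s_1,\;x_2-x_1)$ for some $\mu>0$.
  Computing $m(t_i)$ from the point $q_i$ gives
  \[
    \mu\,m(t_i)=(L+s_2-s_1)x_i-s_i(x_2-x_1)=Lx_i+w
    \qquad(i=1,2),
  \]
  with the same vector $w=s_2x_1-s_1x_2$ for both indices. By the
  Cauchy--Schwarz inequality and~\eqref{eq:inside},
  $|w|\leq|s_2||x_1|+|s_1||x_2|\leq\delta_1\delta_2\leq h\sqrt{r_1r_2}$.
  Hence, by~\eqref{eq:disjoint},
  \[
    \mu\bigl(\ip{u_1}{m(t_1)}+\ip{u_2}{m(t_2)}\bigr)
    =Lh+\ip{u_1+u_2}{w}
    \geq h\bigl(L-\sqrt{r_1r_2}\,|u_1+u_2|\bigr)>0 .\qedhere
  \]
\end{proof}

We combine this with the first-order condition for a line to be
pinned. That condition, in the first paragraph of the proof below, is
the one expressed with ``screens'' in~\cite{cgh}.

\begin{proof}[Proof of Proposition~\ref{prop:pin}]
  If $\rho=0$, any two balls will do. Otherwise replace $\G$ by
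  $\rho\G$, so that $\G$ has a transversal but none that meets the
  interior of every ball. Take a transversal as the axis $\ell$. Let
  $t_i$ be the first coordinate of the center of $B_i\in\G$, and write
  the center as $(t_i,r_iu_i)$ when $B_i$ is tangent to $\ell$. We
  claim that the origin is in the convex hull of the vectors
  $(u_i,t_iu_i)\in\R^{2d-2}$ of the tangent balls. If not, there are
  $a,b\in\R^{d-1}$ with $\ip{u_i}{a+t_ib}>0$ for all these balls. For
  small $\varepsilon>0$ the point $(t_i,\varepsilon(a+t_ib))$ is then
  interior to $B_i$ for every $i$, whether $B_i$ is tangent or not.
  These points lie on a line in the right order, which is impossible.

  By Carath\'eodory's theorem there are a set $I$ of at most $2d-1$
  indices of tangent balls and weights $\lambda_i>0$ such that
  \begin{equation}\label{eq:balance}
    \sum_{i\in I}\lambda_iu_i=0
    \qquad\text{and}\qquad
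    \sum_{i\in I}\lambda_it_iu_i=0 .
  \end{equation}
  Clearly $|I|\geq2$. Let $\Pin$ consist of the balls $B_i$ with
  $i\in I$, and suppose that $\Pin$ has a transversal $\ell'\neq\ell$.
  Put $\varphi_i=\ip{u_i}{m(t_i)}$. Since $m$ is affine,
  \eqref{eq:balance} gives $\sum_{i\in I}\lambda_i\varphi_i=0$, so
  $\varphi_k\leq0$ for some $k\in I$. By Lemma~\ref{lem:two},
  $\varphi_i>|\varphi_k|$ for every other $i\in I$. Moreover
  $\lambda_k=|\sum_{i\neq k}\lambda_iu_i|\leq\sum_{i\neq k}\lambda_i$
  by~\eqref{eq:balance}. Therefore
  \[
    \sum_{i\in I}\lambda_i\varphi_i
    >|\varphi_k|\Bigl(\sum_{i\neq k}\lambda_i-\lambda_k\Bigr)\geq0,
  \]
  a contradiction.
\end{proof}

\section{Two transversals to disjoint unit balls}\label{sec:orders}

Call a family of disjoint unit balls in $\R^d$ \emph{large} if it has
at least nine members, or at least six when $d=2$. Two oriented lines
\emph{disagree} on a pair of balls if they meet these two balls in
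opposite orders.

\begin{prop}\label{prop:swap}
  Two oriented lines that meet every ball of a large family, and whose
  directions make an angle of at most $\pi/2$, disagree on at most one
  pair of its balls.
\end{prop}

For nine or more balls this is essentially the theorem of~\cite{cgn}.
We derive it from two known inequalities: part~(i) below is
\cite[Lemma~7]{cgn}, and part~(ii) is one case of the distance lemma
of~\cite{hcgy}. After a suitable lifting, both are instances of the
triangle inequality.

\begin{lemma}\label{lem:lift}
  Let an oriented line $\ell$ meet disjoint unit balls with centers
  $c_1,c_2,\dots$ in this order.
  \begin{itemize}
  \item[(i)] If there are three balls, then $c_3-c_1$ makes an angle
    less than $\pi/4$ with $\ell$.
  \item[(ii)] If there are four balls, then $|c_4-c_1|>|c_3-c_2|$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Take $\ell$ as the first axis and write $c_i=(t_i,y_i)$, so that
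  $|y_i|\leq1$ and the $t_i$ increase. With $e_1,\dots,e_4$ the
  standard basis of $\R^4$, put
  \[
    z_i=\bigl(y_i,\sqrt{2-2|y_i|^2}\;e_i\bigr)\in\R^{d-1}\times\R^4,
    \qquad a_{ij}=|z_i+z_j| .
  \]
  For $i<j$ the parallelogram law gives $a_{ij}^2=4-|y_i-y_j|^2$, and
  so
  \begin{equation}\label{eq:gap}
    |c_j-c_i|^2-4=(t_j-t_i)^2-a_{ij}^2 .
  \end{equation}
  The balls being disjoint, $a_{ij}<t_j-t_i$. Part~(i) follows from
  \[
    |y_3-y_1|\leq|z_3-z_1|\leq a_{12}+a_{23}<t_3-t_1 .
  \]
  For part~(ii), let $E=(t_2-t_1)+(t_4-t_3)$. From
  $z_1+z_4=(z_1+z_2)-(z_2+z_3)+(z_3+z_4)$ we get
  $a_{14}\leq a_{23}+E$. Then~\eqref{eq:gap} yields
  \[
    |c_4-c_1|^2-4\geq(t_3-t_2+E)^2-(a_{23}+E)^2
    >(t_3-t_2)^2-a_{23}^2=|c_3-c_2|^2-4 .\qedhere
  \]
\end{proof}

The next lemma is a simple form of the counts of centers in cylinders
made in~\cite{cgn,hcgy}.

\begin{lemma}\label{lem:angle}
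  Two unoriented lines that meet every ball of a large family make an
  angle of at most $\pi/4$.
\end{lemma}

\begin{proof}
  Suppose first that there are nine balls, with centers
  $c_1,\dots,c_9$ in order along one of the lines. Since
  $|c_{i+2}-c_i|>2$, Lemma~\ref{lem:lift}(i) shows that $c_{i+2}$ is
  more than $\sqrt2$ ahead of $c_i$ in the direction of that line. So
  $|c_9-c_1|>4\sqrt2$. Each line passes within distance $1$ of $c_1$
  and of $c_9$, and so makes with the segment $c_1c_9$ an angle whose
  sine is less than $2/(4\sqrt2)<\sin(\pi/8)$. The claim follows.

  Now let $d=2$, and suppose that the lines cross at the origin at an
  angle $\theta\in(\pi/4,\pi/2]$. The centers lie in a rhombus
  circumscribed about the unit circle. Each side is divided by its
  point of tangency into parts of lengths $\tan(\theta/2)\leq1$ and
  $\cot(\theta/2)<1+\sqrt2$. At two opposite corners of angle
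  $\theta$, cut off the isosceles triangles with legs
  $\cot(\theta/2)-1<\sqrt2$. These have diameter less than $2$, so
  each contains at most one center. The vertices of the remaining
  polygon lie on the sides within distance $1$ of the points of
  tangency, so this polygon lies within distance $\sqrt2$ of the
  origin. Any two centers $c,c'$ in it satisfy
  $2\ip{c}{c'}=|c|^2+|c'|^2-|c-c'|^2<0$, and at most three vectors in
  the plane have pairwise negative inner products. Thus there are at
  most five balls, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:swap}]
  By Lemma~\ref{lem:angle}, the directions of the two lines
  $\ell,\ell'$ make an angle of at most $\pi/4$. If $\ell$ meets $X$,
  then another ball, and then $Y$, Lemma~\ref{lem:lift}(i) shows that
  $c_Y-c_X$ makes an acute angle with $\ell'$. So the lines can
  disagree only on pairs that are consecutive along $\ell$.

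  Suppose that they disagree on two pairs. These cannot be $A,B$ and
  $B,C$, for the lines would then also disagree on $A,C$. So the pairs
  are disjoint, and $\ell$ meets four balls in the order $ABCD$ while
  $\ell'$ meets them in the order $BADC$. As observed in~\cite{hcgy},
  this is impossible: Lemma~\ref{lem:lift}(ii) gives
  $|c_D-c_A|>|c_C-c_B|$ when applied to $\ell$, and the opposite
  inequality when applied to $\ell'$.
\end{proof}

\section{Hadwiger and Helly-type theorems}\label{sec:main}

\paragraph{The ordered case.}
With Proposition~\ref{prop:pin} in hand, we conclude by Hadwiger's
argument, as is done in~\cite{cghp}.

\begin{proof}[Proof of Theorem~\ref{thm:hadwiger}]
  Let $\F$ have property $ORT(k)$, where $k$ is $2d$ or $2d+1$. We may
  assume $|\F|\geq k$. Among the subsequences of $k$ balls, choose
  $\G$ with $\rho=\rho(\G)$ as large as possible. Then $\rho\F$ still
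  has property $ORT(k)$. By Proposition~\ref{prop:pin}, it contains a
  subsequence of at most $2d-1$ balls with a unique transversal
  $\ell$. Adding any ball of $\rho\F$ to this subsequence gives a
  sequence that has a transversal, which can only be $\ell$. So $\ell$
  meets every ball. If $k=2d+1$ we may add any two balls, and so
  $\ell$ meets every pair in the right order.
\end{proof}

\paragraph{The unordered case.}
We find an order to which Theorem~\ref{thm:hadwiger} applies by
letting lines vote. The idea that majority rule is transitive when the
voters' rankings of each triple are restricted is familiar from social
choice theory~\cite{sen}; here it is checked directly.

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
  Let $\F$ be a counterexample with the least number $n$ of balls.
  Then $n>\max\{4d-2,7\}$, and for each $Z\in\F$ there is a line
  $\ell_Z$ meeting all balls of $\F\setminus\{Z\}$. Any two of these
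  lines meet $n-2$ balls in common, and these form a large family. By
  Lemma~\ref{lem:angle} we can orient all the lines to within $\pi/4$
  of one of them, hence to within $\pi/2$ of each other. By
  Proposition~\ref{prop:swap}, any two then disagree on at most one
  pair of their common balls.

  For distinct $X,Y\in\F$, write $X\prec Y$ if more than half of the
  $n-2$ lines $\ell_Z$ with $Z\notin\{X,Y\}$ meet $X$ before $Y$. In
  case of a tie, choose one of $X\prec Y$ and $Y\prec X$ arbitrarily.
  We claim that \emph{on any subfamily $\G$ of at most $2d$ balls,
  $\prec$ coincides with the order induced by one of the lines
  $\ell_Z$, $Z\notin\G$.}

  These lines all meet every ball of $\G$. They are unanimous on all
  pairs of $\G$ except at most one. Indeed, if two of them disagree on
  a pair, they agree on every other pair, and a third line dissenting
  on another pair would disagree twice with one of the two. The number
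  of these lines is at least
  \[
    n-2d>\frac{n-2}{2},
  \]
  because $n>4d-2$. So wherever they are unanimous they decide the
  vote. On the exceptional pair, if there is one, both orders occur
  among them, and we pick a line that agrees with $\prec$ there. This
  proves the claim.

  Applied to triples, the claim shows that $\prec$ is transitive, so
  it is a linear order on $\F$. The claim then says that $\F$, ordered
  by $\prec$, has property $ORT(2d)$. By Theorem~\ref{thm:hadwiger},
  $\F$ has a line transversal, a contradiction.
\end{proof}

\section{Conclusion and open problems}

We end with two remarks and two questions.

\begin{itemize}
\item In Section~\ref{sec:pinning}, the quantitative use of
  disjointness is confined to~\eqref{eq:disjoint}, and the dimension
  enters only through Carath\'eodory's theorem. This is why unequal
  radii cost nothing and no reduction to $\R^3$ is needed.
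\item Equal radii are used only in Section~\ref{sec:orders}. The
  planar half of Lemma~\ref{lem:angle} is there to keep the case $d=2$
  self-contained. In that case Danzer's constant $5$ is better than
  our~$7$.
\end{itemize}

The following problem, left open by~\cite{cghp,cgh}, is not settled by
our argument.

\begin{pb}
  Does $ORT(2d-1)$ imply $T$ for disjoint balls in $\R^d$ when
  $d\geq3$?
\end{pb}

For unordered families, the bound $4d-2$ is about twice the lower
bound of~\cite{cgh}. In our proof the factor two is the price of a
majority.

\begin{pb}
  Is the Helly number for line transversals to disjoint unit balls in
  $\R^d$ equal to $2d+O(1)$?
\end{pb}

\end{document}
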